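\documentclass[twocolumn,pre,aps,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Kuramoto-Sakaguchi-like dynamics and synchronization of coupled
Wien-bridge oscillators at arbitrary gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the phase dynamics of resistively coupled Wien-bridge oscillators
at every amplifier gain. The existing derivation treats two oscillators just
above the oscillation threshold, whereas experiments on networks operate far
above it. We describe the limiting diodes by an ideal threshold law and show
that the phase response is then the time reverse of a current in the circuit.
This gives the coupling function in closed form. We prove that it has one
maximum per period, a phase lag between $0$ and $\pi/2$, and a synchronizing
odd part. As a result, a weakly coupled pair synchronizes from almost every
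initial condition at every gain. The known lag $\pi/4$ is recovered at
threshold, and the lag decays like the inverse logarithm of the gain. At very
high gain three oscillators also have a stable splay state, which the
Kuramoto-Sakaguchi model forbids. We then drop the assumption of weak
coupling. On every connected undirected network of self-sustained units with
equal total coupling per node, the in-phase oscillation is proved stable
whenever it exists. Finally, we compare the predicted lag with a published
measurement.
\end{abstract}

\maketitle

\section{Introduction}

The models of Kuramoto and Sakaguchi \cite{kura,saka} reduce each member of an
oscillator population to a phase, and each interaction to a sine with a
phase lag $\alpha$. They describe a wide range of experiments \cite{acebron},
but their parameters usually have to be fitted. Systems for which the phase
model follows from the underlying physical laws, such as Josephson arrays
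\cite{wiesenfeld}, are therefore of particular value.

Wien-bridge circuits are a convenient testing ground for this program
\cite{tem,english15,english17}. A single circuit oscillates once its gain
$k$ exceeds 3. English, Zeng and Mertens \cite{english15} worked at $k=10$
and fitted their data with $\alpha=0.509$. English \emph{et al.}\
\cite{english16} subsequently applied multiple time scales to a pair of
circuits with $k$ close to 3 and weak coupling. They obtained amplitude-phase
equations with $\alpha=\pi/4$ and showed that the in-phase state of these
equations is linearly stable. They also pointed out that their analysis does
not reach the high-gain regime, and proposed trimers and lattices for further
study. A later study of a ring relied on simulation and experiment
\cite{english17}.

Other theory does not close this gap. Results on Stuart-Landau oscillators,
both classical \cite{aronson} and recent \cite{rohm,millan,chen}, apply to the
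circuit only near threshold. General sufficient conditions for synchrony
assume nearly harmonic units \cite{tuna} or sufficiently strong coupling
\cite{dhople}. Piecewise-linear models of a single Wien bridge are well
established \cite{kriegsmann,freire}, and there are general methods for
computing phase responses and stability functions of piecewise-linear networks
\cite{park,coombes}. We use that framework. It supplies formulas to be
evaluated at given parameter values, however, and we know of no earlier work
that determines their signs for this circuit at all gains.

In this paper we do so. We derive the phase model for every gain and every
network, with control of the error, and prove which features of the
Kuramoto-Sakaguchi model survive. For the pair we obtain convergence from
almost all initial conditions of the circuit equations themselves. For the
stability of the in-phase state we need no small parameter at all. The one
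modeling change from Ref.~\cite{english16} is the diode law. The cubic used
there is an expansion for small diode currents and cannot be continued to high
gain, so we replace it by ideal threshold diodes.

Section II sets up the circuit equations and derives the phase model. Section
III contains the results on synchronization, section IV relates them to
published measurements, and section V concludes. The proofs are given in four
appendices.

\section{Modeling Analysis: From Diode-Limited Circuits to a Phase
Description}

\subsection{Networks of Wien-bridge oscillators and their circuit equations}

Each unit is the circuit of Ref.~\cite{english16}. An ideal non-inverting
amplifier has feedback resistors $R_1,R_2$ and an antiparallel diode pair
across $R_1$. Its output returns to its input through a series $RC$ branch,
and the input is grounded through a parallel $RC$ branch. Ideal diodes clamp
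the voltage across $R_1$ at $\pm V_D$. If voltages are measured in units of
$V_DR_2/R_1$, an input $V$ produces the output $V+h(V)$, where
\begin{equation}
h(V)=\begin{cases}KV,&|V|\le1,\\ K\,\mathrm{sgn}\,V,&|V|>1,\end{cases}
\qquad K=\frac{R_1}{R_2}=k-1 .
\end{equation}
We call $|V|<1$ the linear zone and $|V|>1$ saturation.

Let a resistor $R_{ij}$ join the output of unit $j$ to the input of unit $i$,
and write $R/R_{ij}=\varepsilon A_{ij}\ge0$. Let $W_i$ be the voltage on the
series capacitor. With time in units of $RC$, Kirchhoff's laws give
\begin{align}
V_i'&=h(V_i)-V_i-W_i+\varepsilon\sum_jA_{ij}\,[V_j+h(V_j)-V_i],\nonumber\\
W_i'&=h(V_i)-W_i ,\qquad i=1,\dots,N. \label{circuit}
\end{align}
For a pair, eliminating $W_i$ returns Eq.~(3) of Ref.~\cite{english16}. The
parameters used there are $\varepsilon_c=\varepsilon$ and
$\varepsilon_g=K-2$.

\subsection{The exact waveform}

Suppose every row of $A$ sums to one. In-phase solutions $V_i=V$, $W_i=W$ then
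obey
\begin{equation}
V''+[2-(1+\varepsilon)h'(V)]V'+V-\varepsilon h(V)=0. \label{sync}
\end{equation}
Setting $\varepsilon=0$ gives an isolated unit. We define
\begin{equation}
2\beta=(1+\varepsilon)K-2,\qquad \kappa=1-\varepsilon K,
\end{equation}
so that $V''-2\beta V'+\kappa V=0$ in the linear zone. For $\beta,\kappa>0$,
Eq.~(\ref{sync}) has a unique limit cycle, which attracts every nonzero
solution (Appendix 1).

On this cycle $V$ crosses the linear zone in a time $b$, entering with speed
$u_-$ and leaving with speed $u_+$. It then spends a time $a$ in saturation.
The half period is $\ell=a+b$, the period is $T=2\ell$, and
$V(t+\ell)=-V(t)$. We call functions with this last property antiperiodic. We
choose the time origin so that $V(\pm b/2)=\pm1$.

An important role is played by the current through the series branch,
\begin{equation}
w=W'=V'+V-\varepsilon h(V),\qquad w'+w=pV', \label{wdef}
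\end{equation}
where $p(t)=h'(V(t))$. In saturation Eq.~(\ref{sync}) is critically damped.
For $0\le t\le a$ one finds
$V(b/2+t)=\varepsilon K+(\kappa+\gamma t)e^{-t}$ and
$w(b/2+t)=\gamma e^{-t}$, with
\begin{equation}
\gamma=\kappa\frac{e^a-1}{a},\quad u_+=\gamma-\kappa,\quad
u_-=\kappa-\gamma e^{-a}. \label{speeds}
\end{equation}
Solving the equation in the linear zone gives
\begin{equation}
u_\pm=\pm\beta+\frac{S'(b)+e^{\pm\beta b}}{S(b)},\qquad
S(t)=\frac{\sin\omega_0t}{\omega_0}, \label{match}
\end{equation}
where $\omega_0^2=\kappa-\beta^2$ may have either sign.
Equations~(\ref{speeds}) and (\ref{match}) fix $a$ and $b$.

\subsection{Phase reduction at arbitrary gain}

Consider the cycle of an isolated unit, with $K>2$. The gradient $(P,Q)$ of
its asymptotic phase with respect to $(V,W)$ is the periodic solution of the
adjoint equations \cite{hopp}
\begin{equation}
P'=P-p\,(P+Q),\qquad Q'=P+Q,
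\end{equation}
normalized by $PV'+Qw=1$. The coefficient $p(t)$ equals $K$ on $|t|<b/2$,
vanishes in saturation and has period $\ell$. It is therefore an even
function, although the waveform itself is strongly skewed. Using this and
Eq.~(\ref{wdef}), one checks directly that
\begin{equation}
P(t)=c\,w(-t),\quad Q(t)=-c\,V(-t),\quad c=\frac1{1+u_+u_-}. \label{prc}
\end{equation}
Thus the response to an injected current is the time-reversed current
waveform.

We allow unit $i$ to have slightly different capacitors, so that its
right-hand sides in Eq.~(\ref{circuit}) are multiplied by
$1+\varepsilon\Delta_i$. For phases $\theta_i$ taken modulo $T$, the averaged
equations are
\begin{equation}
\theta_i'=1+\varepsilon\Delta_i+\varepsilon\sum_jA_{ij}H(\theta_j-\theta_i).
\label{phase}
\end{equation}
Here $H=H_0+\Gamma$, with $H_0=-\ell^{-1}\int_0^\ell PV\,dt$ and
\begin{equation}
\Gamma(\phi)=\frac c\ell\int_0^\ell w(\phi-t)\,[V+h(V)](t)\,dt .
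\label{Gamma}
\end{equation}
The function $\Gamma$ is antiperiodic. Since $h$ has corners, the averaging
needs a justification, which Appendix 4 provides.

\begin{theorem}\label{reduce}
Fix $K>2$, $A$ and the $\Delta_i$. For small $\varepsilon>0$ the circuit has
an attracting invariant $N$-torus. On it, the change of the phase differences
over one cycle is given by Eq.~(\ref{phase}), with an error $o(\varepsilon)$
in the $C^1$ norm. Every hyperbolic phase-locked state of Eq.~(\ref{phase})
corresponds to a periodic orbit of the circuit with the same stability.
\end{theorem}

To make Eq.~(\ref{Gamma}) explicit, let $q=KV'$ on $|t|<b/2$ and $q=0$
elsewhere. This is a positive pulse of area $2K$, and $[h(V)]'$ is its
antiperiodic repetition. Acting on $[h(V)]'$, the operator $(1+\partial)^{-1}$
gives $w$, and $\partial^{-1}+(1+\partial)^{-2}$ gives $V+h(V)$. The product
of these two operators has the impulse response
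$1+\zeta(t)$, where $\zeta(t)=(t^2/2-1)e^{-t}$. Hence
\begin{equation}
\Gamma=\frac c\ell\,Z*q*q, \label{closed}
\end{equation}
where $*$ is convolution on the line and $Z$ is the continuous antiperiodic
function with
\begin{equation}
Z(t)=\frac12+\sum_{j\ge0}(-1)^j\zeta(t+j\ell),\qquad 0\le t\le\ell .
\end{equation}

\section{Theoretical Results}

\subsection{The in-phase state at finite coupling}

We begin with a result that does not use the phase reduction.

\begin{theorem}\label{finite}
Let the units be identical, with $K\ge2$ and $\varepsilon>0$. Let $A\ge0$ have
unit row sums and a real spectrum in which the eigenvalue 1 is simple. If
$\varepsilon K<1$, the in-phase oscillation exists, is unique, and is
exponentially orbitally stable. If $\varepsilon K\ge1$, there is no in-phase
oscillation.
\end{theorem}

The hypothesis on $A$ covers every connected undirected network with equal row
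sums, including the pair, complete graphs, rings and periodic lattices of any
size. The boundary $\varepsilon K=1$ marks latch-up: beyond it, an in-phase
solution that enters saturation stays there.

To see what must be proved, we decompose a perturbation along the eigenvalues
$\lambda$ of $A$, as in Ref.~\cite{pecora}. With
$\sigma=\varepsilon(1-\lambda)$, each component obeys
\begin{align}
x'&=[(1+\varepsilon)p-1-\sigma(1+p)]\,x-y,\nonumber\\
y'&=px-y. \label{msf}
\end{align}
The extra damping proportional to $\sigma$ acts on a parametrically driven
system and also shifts its frequency, so stability is not automatic. Appendix
2 shows that both Floquet multipliers lie inside the unit circle for every
$\sigma>0$.

\subsection{The coupling function and synchronization of the pair}

The next result states in what sense Eq.~(\ref{phase}) is of
Kuramoto-Sakaguchi type. It is proved in Appendix 3.

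\begin{theorem}\label{shape}
For every $K>2$ the following hold.

(i) $\Gamma$ has exactly one maximum and one minimum per period. Its upward
zero $\phi_*$ defines a lag $\alpha=\pi\phi_*/\ell$ with $0<\alpha<\pi/2$.

(ii) $\Gamma'(0)>0$, and $\Gamma(\phi)>\Gamma(-\phi)$ for $0<\phi<\ell$.

(iii) $H(0)<0$, so in-phase coupling lowers the frequency.

\noindent As $K\to2$ we have $\ell\to\pi$ and, uniformly,
\begin{equation}
H(\phi)\to\frac12+\frac3{\sqrt2}\sin\Big(\phi-\frac\pi4\Big). \label{low}
\end{equation}
As $K\to\infty$ we have $\ell\sim\ln K$ and, uniformly on $[0,\ell]$,
\begin{equation}
\frac\ell K\,\Gamma(\phi)=1+(\phi^2-2)e^{-\phi}+o(1). \label{high}
\end{equation}
\end{theorem}

Equation~(\ref{low}) is the phase model of Ref.~\cite{english16}, with the
same three constants. Equation~(\ref{high}) approaches a square wave on the
scale of the period; such abrupt coupling functions are familiar from other
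relaxation oscillators \cite{izh}. Its zero solves $e^\phi=2-\phi^2$, that is,
$\phi\approx0.537$. Therefore
\begin{equation}
\alpha\sim\frac{1.69}{\ln K}\qquad(K\to\infty).
\end{equation}

For two identical units with $A_{12}=A_{21}=1$, the phase difference obeys
$\phi'=-\varepsilon[\Gamma(\phi)-\Gamma(-\phi)]$. By (ii) its only fixed
points are $\phi=0$, which is stable, and $\phi=\ell$, which is unstable.
Appendix 4 extends this conclusion to the whole state space of the circuit.

\begin{theorem}\label{pair}
Fix $K>2$. For all sufficiently small $\varepsilon>0$, two identical mutually
coupled units converge to the in-phase oscillation from every initial
condition in $\mathbb R^4$ outside a set of Lebesgue measure zero.
\end{theorem}

In particular, no gain supports an attracting antiphase, symmetry-broken or
chaotic state of the pair in the limit of weak coupling.

Directed networks can be treated as well. If $A$ has unit row sums, the
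linearization of Eq.~(\ref{phase}) at the in-phase state has the eigenvalues
$-\varepsilon\Gamma'(0)(1-\lambda)$. For weak coupling this state is thus
stable whenever the eigenvalue 1 is simple, even if the spectrum of $A$ is
complex.

\subsection{Alternative states: the trimer}

Theorem~\ref{pair} does not extend to three units. Take $A_{ij}=1/2$ for
$i\ne j$, and consider the splay state with phases $0$, $T/3$, $2T/3$. Its two
nontrivial eigenvalues have the real part
\begin{equation}
-\tfrac34\varepsilon\,[\Gamma'(T/3)+\Gamma'(-T/3)]
=\tfrac34\varepsilon\,[\Gamma'(\ell/3)-\Gamma'(2\ell/3)]. \label{splay}
\end{equation}
This is positive for every Kuramoto-Sakaguchi coupling with
$|\alpha|<\pi/2$.

At high gain, $q*q$ has area $4K^2$ and is supported on $[-b,b]$, with
$b\to0$ and $\ell\to\infty$ (Appendix 3). At $\phi=\ell/3$ and $\phi=2\ell/3$,
Eq.~(\ref{closed}) then gives
\begin{equation}
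\Gamma'(\phi)=-\frac{2cK^2}{\ell}\,\phi^2e^{-\phi}\,[1+o(1)].
\end{equation}
The first term on the right of Eq.~(\ref{splay}) dominates, and it is
negative. Together with Theorems~\ref{reduce} and \ref{finite}, this proves
the following.

\begin{theorem}
For every sufficiently large $K$, and $\varepsilon>0$ small enough depending
on $K$, the trimer has both a stable in-phase oscillation and a stable splay
oscillation.
\end{theorem}

No choice of $\alpha$ in a sinusoidal model reproduces this bistability.

\subsection{Nonidentical oscillators}

For a detuned pair, let $\Delta=\Delta_2-\Delta_1$. Then
$\phi'=\varepsilon[\Delta-\Gamma(\phi)+\Gamma(-\phi)]$. By
Theorem~\ref{reduce}, for small $\varepsilon$ the pair locks on the torus if
$|\Delta|<\Delta_c$ and drifts if $|\Delta|>\Delta_c$, where
\begin{equation}
\Delta_c=\max_\phi\,[\Gamma(\phi)-\Gamma(-\phi)].
\end{equation}
Equation~(\ref{low}) gives $\Delta_c\to3$ at threshold. At high gain we use
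$-\Gamma(-\phi)=\Gamma(\ell-\phi)$ and Eq.~(\ref{high}). The maximum is
approached at $\phi=1+\sqrt3$, and $\Delta_c\sim2.36\,K/\ln K$. The locking
range per unit coupling thus grows without bound with the gain.

\section{Comparisons to Published Experiments}

We report no new measurements or simulations. The numbers below were evaluated
by hand from the formulas above.

Near threshold, Eq.~(\ref{low}) gives $H(0)=-1$. This is the frequency shift
per unit coupling that was predicted and measured in Ref.~\cite{english16}.

The experiment of Ref.~\cite{english15} has $K=9$. For an isolated unit,
Eqs.~(\ref{speeds}) and (\ref{match}) give $a\approx4.22$ and $b\approx0.41$.
The pulse $q*q$ then has mean $0.17$ and standard deviation $0.14$, and
Eq.~(\ref{closed}) vanishes at $\phi_*\approx0.80$. We obtain
\begin{equation}
\alpha\approx0.54\qquad(k=10),
\end{equation}
with no adjustable parameter. The measured value is $0.509$, while the
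low-gain theory gives $0.785$. The agreement should not be overinterpreted.
The measured lag comes from a fit to a sine, and the coupling in that
experiment, $\varepsilon K\approx0.7$, is not weak.

The ideal diode law also has limits. The bidirectional ring of
Ref.~\cite{english17} has $\varepsilon K\approx1.4$ and is reported to
oscillate nearly in phase, so the sharp boundary $\varepsilon K=1$ does not
describe that circuit. The likely reason is that the latched state of the
ideal model lies just beyond the corner of $h$, which a real diode rounds off.

\section{Conclusions}

We have carried the derivation of a phase model for Wien-bridge oscillators
from the neighborhood of threshold to all gains, and from two units to
arbitrary networks. The coupling function keeps the qualitative shape of the
Kuramoto-Sakaguchi interaction, but its lag depends on the gain. A weakly
coupled pair synchronizes from almost every initial state. On undirected
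networks with equal row sums, the in-phase state is stable over its whole
range of existence. At very high gain the sinusoidal description fails
qualitatively, already for three units.

Three restrictions remain. The diodes are ideal. Theorem~\ref{finite} assumes
$K\ge2$, and so omits the oscillations sustained by coupling alone that were
noted in Ref.~\cite{english16}. Theorem~\ref{pair} requires weak coupling,
with a bound that depends on $K$. Whether the pair synchronizes almost
globally for all $\varepsilon K<1$ is a natural next question, as is the
extension of Theorem~\ref{shape} to the exponential diode law.

\appendix
\section*{Appendix 1: Waveform estimates}

Let $\beta,\kappa>0$. In the linear zone $V'^2+\kappa V^2$ increases. A
solution that enters at $V=-1$ with speed $u_-\ge0$ therefore reaches $V=1$
with $V'>0$ on the way. Its speed $s(v)$ at level $v$ satisfies
$ds/dv=2\beta-\kappa v/s$, and hence
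\begin{align}
s(v)^2&=u_-^2+\kappa(1-v^2)+4\beta\int_{-1}^vs(z)\,dz, \label{E1}\\
s(v)&=u_-+2\beta(1+v)-\kappa\int_{-1}^v\frac{z\,dz}{s(z)}. \label{E2}
\end{align}

\emph{The limit cycle.} The origin is a repeller, so every nonzero solution
eventually alternates between zone crossings and saturation. Let $\Pi$ map the
squared entry speed of one crossing to that of the next. Varying the equation
for $s$ shows that a crossing contributes the factor $e^{2\beta b}$ to $\Pi'$.
By Eq.~(\ref{speeds}), saturation contributes $e^{-2a}$. A larger entry speed
shortens $b$ and lengthens $a$, so $\Pi$ is increasing and strictly concave.
Also $0<\Pi(0)$ and $\Pi<\kappa^2$. Thus $\Pi$ has a unique fixed point, which
attracts all orbits and has slope below one:
\begin{equation}
\Theta_0\equiv a-\beta b>0. \label{Theta0}
\end{equation}

If instead $\kappa\le0$, a solution entering $V>1$ with speed $u_+$ obeys
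$V-1=u_+te^{-t}-\kappa[1-(1+t)e^{-t}]$ and never returns. The linear zone
contains no cycle when $\beta>0$. This proves the last statement of
Theorem~\ref{finite}.

\emph{Bounds.} Equation~(\ref{E1}) gives $s(v)>s(-v)$ for $v>0$. The integral
in Eq.~(\ref{E2}) is then nonpositive, so $s\ge u_-+2\beta(1+v)$. We also have
$s^2\ge u_-^2+\kappa(1-v^2)$. Inserting these bounds into Eq.~(\ref{E2}) and
into $b=\int dv/s$ yields
\begin{gather}
u_-+4\beta\le u_+\le4\beta+\sqrt{\kappa+u_-^2}, \label{B1}\\
e^{2\beta b}\le1+4\beta/u_-, \label{B2}\\
\sqrt\kappa\,b\le\pi-2\arctan(u_-/\sqrt\kappa). \label{B3}
\end{gather}
By Eq.~(\ref{speeds}), $u_+-u_-=2\kappa(\sinh a-a)/a$. Since
$\kappa+2\beta=K-1$, Eq.~(\ref{B1}) implies
\begin{equation}
\varrho\equiv\frac{K-1}\kappa=1+\frac{2\beta}\kappa\le\frac{\sinh a}a .
\label{B4}
\end{equation}

\emph{Two identities.} For $|t|\le b/2$,
\begin{align}
&V'(t)V'(-t)-\kappa V(t)V(-t)=u_+u_-+\kappa, \label{I1}\\
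&V'(t)V(-t)+V(t)V'(-t)-2\beta V(t)V(-t)\nonumber\\
&\qquad\qquad=2\beta-u_++u_- . \label{I2}
\end{align}
Both left sides have zero derivative, and the constants are read off at
$t=b/2$. In the zone $w=V'+\kappa V$, so
\begin{align}
w(-t)V'(t)&+w(t)V'(-t)=2u_+u_--\kappa(u_+-u_-)\nonumber\\
&+2\kappa(1+\beta)[1+V(t)V(-t)].
\end{align}
The last term is nonnegative. The others add up to
$2\kappa^2(a\sinh a-2\cosh a+2)/a^2$, which is positive because
$\tanh(a/2)<a/2$. Therefore
\begin{equation}
\int_{-b/2}^{b/2}w(-t)V'(t)\,dt>0. \label{pos}
\end{equation}

Finally, $w$ solves the zone equation, as does the positive function $V'$. By
Sturm separation $w$ has at most one zero in the zone. As $w(-b/2)<0<w(b/2)$,
it has exactly one, which we call $t_w$. Thus $w>0$ on $(t_w,t_w+\ell)$. We
write $t_m\in(b/2,b/2+a)$ for the time at which $V$ reaches its maximum $V_m$.

\section*{Appendix 2: Stability at finite coupling}

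The vector field is continuous and the orbit crosses $V_i=\pm1$
transversally. The flow is therefore $C^1$ near the orbit, and its
linearization has no jump terms. Triangularizing $A$ reduces it to
Eq.~(\ref{msf}). For $\sigma=0$ the multipliers over a half period are $-1$,
which is the phase mode, and $-e^{-2\Theta_0}$. It remains to treat
$\sigma>0$.

Define
\begin{gather}
\nu=1+\beta-\tfrac12\sigma(1+K),\qquad\omega^2=K-\nu^2,\nonumber\\
\eta=\tfrac12\sigma a,\qquad\Theta=a+(1-\nu)b>\Theta_0 .
\end{gather}
The monodromy matrix $M$ over a half period has
$\det M=e^{-2(\Theta+\eta)}<1$. For large $\sigma$ the function $x^2+y^2$
strictly decreases, so $M$ is then stable. By continuity, it suffices to
exclude the multipliers $\pm1$ for every $\sigma>0$.

In the zone, each component of a solution satisfies $L_\sigma z=0$, where
\begin{align}
L_\sigma&=\partial^2-2(\nu-1)\partial+K+1-2\nu\nonumber\\
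&=L_0+\sigma(1+K)(\partial+1).
\end{align}
The characteristic roots are $\nu-1\pm i\omega$.

\subsection*{The case $\omega^2b^2<\pi^2$}

Here a nonzero solution of $L_\sigma z=0$ has at most one zero in the closed
zone. Consequently the maximum principle holds: if $L_\sigma z\le0$ and
$z\ge0$ at both ends, then $z\ge0$.

\emph{Multiplier $+1$.} Let $(x,y)$ be a nonzero solution of period $\ell$. In
saturation $y'=-y$, so $y$ has the same sign at both ends of the zone. It
cannot vanish at both, and so we may take $y>0$ throughout. At a zero of $x$
we have $x'=-y<0$, so the periodic function $x$ has no zeros. If $x<0$ then
$y'<0$ always, which is impossible. If $x>0$, let $J=xw-yV'$. It obeys
\begin{equation}
J'=[(1+\varepsilon)p-2]J-\sigma(1+p)xw .
\end{equation}
We have $J(t_w)<0$, and $w>0$ on $(t_w,t_m]$. Hence $J(t_m)<0$. But
$J(t_m)=xw>0$, a contradiction.

\emph{Multiplier $-1$.} In this case the adjoint of Eq.~(\ref{msf}) has a
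nonzero antiperiodic solution $(P_\sigma,Q_\sigma)$. The pair $(V',w)$ solves
Eq.~(\ref{msf}) with $\sigma=0$. It follows that
$(P_\sigma V'+Q_\sigma w)'=\sigma(1+p)P_\sigma V'$, and so
\begin{equation}
\int_{-b/2}^{\ell-b/2}(1+p)P_\sigma V'\,dt=0. \label{orth}
\end{equation}
In saturation $P_\sigma'=(1+\sigma)P_\sigma$. In the zone, $P_\sigma(-t)$
solves $L_\sigma z=0$ and cannot vanish at both ends. We may therefore
normalize $P_\sigma(-b/2)=1$, which gives
$P_\sigma(b/2)=-e^{-(1+\sigma)a}$. Since $P_\sigma$ decreases in saturation,
that part of Eq.~(\ref{orth}) equals $-\int P_\sigma'(V-1)\,dt>0$.

In the zone, put $z(t)=P_\sigma(-t)-w(t)/\gamma$. Then $z(b/2)=0$,
$z(-b/2)=e^{-a}-e^{-(1+\sigma)a}>0$, and
\begin{equation}
L_\sigma z=-\sigma(1+K)KV'/\gamma<0 .
\end{equation}
The maximum principle gives $P_\sigma(t)\ge w(-t)/\gamma$. By
Eq.~(\ref{pos}), the zone part of Eq.~(\ref{orth}) is positive too, which is a
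contradiction.

\subsection*{The case $\omega b\ge\pi$}

Multiplying the two matrix exponentials gives
\begin{equation}
\frac{\mathrm{tr}\,M}{2\sqrt{\det M}}
=\cos\omega b\,\cosh\eta-B\sin\omega b\,\frac{\sinh\eta}\eta ,
\end{equation}
where $B=(K+\sigma\nu)a/(2\omega)$. A multiplier $\pm1$ requires this
expression to have modulus $\cosh(\Theta+\eta)$. Since
$\sinh\eta\le\eta\cosh\eta$, either of the following conditions excludes it:
\begin{align}
&|B|<\sinh\Theta; \label{C1}\\
&\omega b\le3\pi/2\ \text{ and }\ 0\le B\,|\sin\omega b|<\cosh\Theta .
\label{C2}
\end{align}
Below we use $2\le K\le2+2\beta<K+1$, and that $\varrho$ is at least as large
as each of $1+2\beta$, $K-1$ and $1/\kappa$.

\emph{First let $\nu\le1$.} By Eq.~(\ref{B4}),
$\sinh\Theta\ge a\varrho\cosh[(1-\nu)b]$. Condition (\ref{C1}) thus follows
from
\begin{equation}
|K+\sigma\nu|<2\omega\varrho\cosh[(1-\nu)b]. \label{C3}
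\end{equation}
For $0\le\nu\le1$ we have $\sigma\le\frac23(\beta+1-\nu)$ and
$\omega\ge1+\frac13(1-\nu^2)$. Hence
\begin{equation}
K+\sigma\nu\le2+\tfrac83\beta+\tfrac23(1-\nu^2)<2\omega(1+2\beta),
\end{equation}
which gives Eq.~(\ref{C3}). For $\nu<0$ we have $|\nu|<\sqrt K$ and
$\sigma|\nu|<|\nu|+2\nu^2/(K+1)<2K$. The left side of Eq.~(\ref{C3}) is then
below $K$, while the right side exceeds $2\omega b\varrho\ge2\pi(K-1)$.

\emph{Now let $\nu>1$}, so that $\omega^2<\kappa\varrho$. Write
$D=u_-/\kappa=\int_0^1(1-e^{-az})\,dz$, an increasing concave function of $a$.
Equations~(\ref{B3}) and (\ref{B4}) and the concavity of the arctangent give
\begin{align}
\omega b&<\sqrt\varrho\,\big[\pi-2\arctan(D/\sqrt\varrho)\big]\nonumber\\
&\le\pi\sqrt{\sinh a/a}-2\arctan D . \label{wb}
\end{align}
The last expression is convex in $a$, because $\sinh a/a$ is log-convex. It
equals $\pi$ at $a=0$. At $a=1.9$ it is less than $4.121-1.009<\pi$. Hence
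$\omega b\ge\pi$ forces $a>1.9$ and $D>0.55$.

Next, $\sigma\nu=2\nu(1+\beta-\nu)/(K+1)<(K+1)/8$, so
$0<K+\sigma\nu<\frac{19}8(K-1)$. Equation~(\ref{B2}) gives
$be^{\beta b}\le(e^{2\beta b}-1)/(2\beta)\le2/u_-$. With Eq.~(\ref{B4}) this
yields $(K-1)ab\le e^{\Theta_0}/D$. Therefore
\begin{equation}
0<B<\frac{19}{16}\,\frac{e^{\Theta_0}}{D\,\omega b}.
\end{equation}

If $\omega b\le3\pi/2$, then $|\sin\omega b|<0.22\,\omega b$. Thus
$B|\sin\omega b|<0.48\,e^{\Theta_0}<\cosh\Theta$, and condition (\ref{C2})
holds.

If $\omega b>3\pi/2$, the first line of Eq.~(\ref{wb}) gives $\varrho>9/4$.
Then $a>2.3$ by Eq.~(\ref{B4}), so $D>0.6$ and $B<0.43\,e^{\Theta_0}$.
Moreover, Eq.~(\ref{B2}) gives
\begin{equation}
e^{2\beta b}\le1+\frac{2(\varrho-1)}D<\frac{10}3\,\frac{\sinh a}a<e^a .
\end{equation}
Hence $\Theta_0>a/2>1.15$ and $\sinh\Theta>0.44\,e^{\Theta_0}$, so condition
(\ref{C1}) holds. This completes the proof of Theorem~\ref{finite}.

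\section*{Appendix 3: Shape of the coupling function}

Throughout this appendix $\varepsilon=0$, so $\kappa=1$ and $K=2+2\beta$. Let
$t_0$ be the zero of $V$ in the zone. On the upstroke $t_m-\ell<t<t_m$, let
$t(v)$ be the time at which $V=v$.

\emph{Step 1: the upstroke is skewed.} The speed at $v>0$ exceeds the speed at
$-v$. For $v\le1$ this is Eq.~(\ref{E1}). For $v>1$ it follows from
antiperiodicity and the decrease of $V'^2+V^2$ in saturation. Thus
$t(v)+t(-v)$ decreases with $v$. It vanishes at $v=1$, so $t_0>0$, and
\begin{equation}
m(v)\equiv-\tfrac12[t(v)+t(-v)]\in[-t_0,\ \ell/2-t_m]. \label{mid}
\end{equation}

\emph{Step 2: $\ln w$ is concave on $(t_w,t_w+\ell)$.} In the zone,
$(V/V')'=E/V'^2$ with $E=V'^2-2\beta VV'+V^2$. Here $E'=2\beta E$, and $E>0$
at entry, so $V/V'$ increases. By Eq.~(\ref{wdef}),
\begin{equation}
\frac{w'}w=\frac p{1+V/V'}-1
\end{equation}
in the zone. This decreases and exceeds $-1$ on $(t_w,b/2)$. In saturation
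$w'/w=-1$. On $(\ell-b/2,\ell+t_w)$ it decreases and is below $-1$. Thus
$w'/w$ is nonincreasing, and $w$ rises strictly to a single peak and then
falls strictly.

\emph{Step 3: two bounds on $t_0$.} We claim that
\begin{equation}
t_w<-t_0,\qquad 2t_0<a. \label{t0}
\end{equation}
Adding Eqs.~(\ref{I1}) and (\ref{I2}) at $t=t_0$ gives
\begin{equation}
V'(t_0)\,w(-t_0)=K-(1+u_+)(1-u_-).
\end{equation}
If $u_-\ge1/2$, Eq.~(\ref{B1}) bounds the product on the right by
$2\beta+(2+u_-)(1-u_-)<K$. If $u_-<1/2$, then $a<2$, and the product equals
$[2\sinh(a/2)/a]^2<\sinh^21<K$. In both cases $w(-t_0)>0$, which is the first
claim.

For the second, the angle $\vartheta=\arctan(V/V')$ obeys
$\vartheta'=1-\beta\sin2\vartheta$. This gives $b/2+t_0\le\arctan(1/u_-)$ and
$b/2-t_0\ge\arctan(1/u_+)$. Therefore
\begin{equation}
2t_0\le\arctan u_+-\arctan u_-\le\tfrac12\ln\frac{u_+}{u_-}<\frac a2 .
\end{equation}
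The last step follows from Eq.~(\ref{speeds}) and $\tanh(a/2)<a/2$.

\emph{Step 4: the current peaks early.} We show that
\begin{equation}
t_1+t_2<\ell-2t_0 \label{early}
\end{equation}
whenever $t_w<t_1<t_2<t_w+\ell$ and $w(t_1)\le w(t_2)$. By Step 2 we may
increase $t_2$ until $w(t_2)=w(t_1)$. There are three cases.

(a) If $t_2\le b/2$, then $t_1+t_2\le b<\ell-2t_0$ by Eq.~(\ref{t0}).

(b) If $t_2\ge\ell-b/2$, write $t_2=t_w+\ell-\xi$. Both $t_w\pm\xi$ lie in the
zone, because $t_w<0$. There
$w(t_w\pm\xi)=\pm w'(t_w)e^{\pm\beta\xi}S(\xi)$. Hence $w(t_w+\xi)>w(t_2)$,
and so $t_1<t_w+\xi$. This gives $t_1+t_2<2t_w+\ell<\ell-2t_0$.

(c) If $t_2$ lies in saturation, it is an affine function of $\ln w$, while
$t_1$ is a convex function of $\ln w$ by Step 2. The sum is largest at an end
of this range, where (a) or (b) applies.

\emph{Step 5: proof of (ii).} For $m$ in the interval (\ref{mid}), define
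$f_m(\xi)=w(m+\xi)+w(m-\xi)$. This function is even and antiperiodic. We claim
that it is positive for $0\le\xi<\ell/2$.

By Eq.~(\ref{t0}) and $t_m>b/2>-t_w$, the point $t_1=m+\xi$ lies in
$(t_w,t_w+\ell)$, so $w(t_1)>0$. If $m-\xi\ge t_w$ we are done. Otherwise
$t_2=m-\xi+\ell$ lies in $(t_1,t_w+\ell)$, and
$t_1+t_2=2m+\ell\ge\ell-2t_0$. Step 4 then gives
$f_m(\xi)=w(t_1)-w(t_2)>0$.

Now differentiate Eq.~(\ref{Gamma}) and use $V$ as the integration variable on
the upstroke:
\begin{equation}
\Gamma'(\phi)=\frac c\ell\int_{-V_m}^{V_m}[1+h'(v)]\,w(\phi-t(v))\,dv .
\label{dG}
\end{equation}
We pair $v$ with $-v$ and put $\xi(v)=\frac12[t(v)-t(-v)]\in(0,\ell/2)$. This
gives $\Gamma'(0)=\frac c\ell\int_0^{V_m}(1+h')f_{m}(\xi)\,dv>0$, and
\begin{equation}
\Gamma(\phi)-\Gamma(-\phi)=\frac c\ell\int_0^{V_m}(1+h')
\int_{\xi-\phi}^{\xi+\phi}f_{m}(z)\,dz\,dv .
\end{equation}
For $0<\phi\le\ell/2$ the inner integral is positive. Indeed, $f_m$ is odd
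about $\ell/2$, so any part of the interval beyond $\ell/2$ cancels against
its mirror image. What remains is a nonempty subinterval of
$(-\ell/2,\ell/2)$. The left side is symmetric under $\phi\to\ell-\phi$, and
(ii) follows.

\emph{Step 6: proof of (iii).} In saturation $w(-t)V(t)<0$. In the zone,
Eq.~(\ref{I2}) gives
\begin{equation}
w(-t)V(t)+w(t)V(-t)=2\beta-u_++u_-+KV(t)V(-t).
\end{equation}
For $|t|\ge t_0$ the right side is negative by Eq.~(\ref{B1}). For $|t|<t_0$
the left side is negative, since $V(\pm t)<0<w(\pm t)$. Thus $\int PV\,dt$ is
negative over the zone and over saturation separately. It follows that
$H_0>0$ and $H(0)=\ell^{-1}\int_0^\ell Ph(V)\,dt<0$.

\emph{Step 7: proof of (i).} We use a standard variation-diminishing argument
\cite{karlin}. For $0<\phi_2-\phi_1<\ell$, the vector
$(w(\phi_1-t),w(\phi_2-t))$ never vanishes. By Step 2 its Wronskian does not
change sign, so it turns monotonically. Each component vanishes once per half
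period, so the vector turns through exactly $\pi$ during the upstroke. Its
integral against a positive weight is therefore nonzero.

By Eq.~(\ref{dG}), $\Gamma'(\phi_1)$ and $\Gamma'(\phi_2)$ cannot both vanish.
Thus $\Gamma'$ has exactly one zero per half period. Finally,
$\Gamma(0)=H(0)-H_0<0$, and $\Gamma(\ell/2)>0$ by (ii). Hence
$0<\phi_*<\ell/2$.

\emph{Step 8: the limits.} As $K\to2$, Eq.~(\ref{B1}) bounds the speeds, and
Eq.~(\ref{E1}) gives $u_+^2-u_-^2\to0$. Then $a\to0$, $u_\pm\to0$, $b\to\pi$
and $c\to1$. Also $V\to\sin t$ and $w\to\cos t+\sin t$ uniformly. Substitution
in $H$ gives Eq.~(\ref{low}).

As $K\to\infty$, Eq.~(\ref{B1}) gives $u_+=2K+O(1)$. By Eq.~(\ref{speeds}),
$a\sim\ln K$ and $u_-\to1$, so $c\sim1/(2K)$. Equation~(\ref{B2}) gives
$b\to0$. Hence $q*q/(4K^2)$ concentrates at the origin. The function $Z$ is
uniformly Lipschitz and equals $\frac12+\zeta+o(1)$ on $[0,\ell]$.
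Equation~(\ref{closed}) now gives Eq.~(\ref{high}).

\section*{Appendix 4: Justification of the reduction}

\emph{Proof of Theorem~\ref{reduce}.} For an isolated unit, the return map and
return time on the line $V=1$ are analytic near the cycle, and the multiplier
lies in $(0,1)$. The asymptotic phase $\theta$ and a linearizing amplitude $I$
are therefore analytic on this line. Transporting them by the flow gives
coordinates with $\theta'=1$ and $I'=-\Lambda I$, where $\Lambda>0$. These
coordinates are piecewise analytic. They are $C^1$ across $V=\pm1$, because
the vector field is continuous and transversal there.

In these coordinates the network takes the form
\begin{equation}
\theta_i'=1+\varepsilon F_i,\qquad I_i'=-\Lambda I_i+\varepsilon G_i .
\end{equation}
The functions $F_i,G_i$ are Lipschitz, and smooth away from the surfaces
$V_j=\pm1$, which every nearby trajectory crosses transversally. Let $\phi$
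denote the phases relative to $\theta_1$. The return map to $\theta_1=0$ is
\begin{equation}
(\phi,I)\mapsto(\phi+\varepsilon\mathcal F,\
e^{-\Lambda T}I+\varepsilon\mathcal G),
\end{equation}
where $\mathcal F,\mathcal G$ are integrals of such functions along
trajectories. Trajectories spend zero time on the switching surfaces. By
dominated convergence, $\mathcal F$, $\mathcal G$ and their first derivatives
in $(\phi,I)$ are jointly continuous in $(\phi,I,\varepsilon)$, including at
$\varepsilon=0$. Moreover, $\varepsilon\mathcal F(\phi,0,0)$ is $T$ times the
vector field that Eq.~(\ref{phase}) induces on the phase differences.

At $\varepsilon=0$ the torus $I=0$ consists of fixed points and is
exponentially attracting. We invoke the persistence theorem for normally
hyperbolic manifolds \cite{hps}. It states that a $C^1$-close map has a
$C^1$-close attracting invariant torus, and that each nearby orbit converges
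to an orbit on that torus. On it the map is
$\phi\mapsto\phi+\varepsilon\mathcal F(\phi,0,0)+o(\varepsilon)$ in $C^1$.
Nondegenerate zeros of $\mathcal F(\cdot,0,0)$ therefore persist as fixed
points. An eigenvalue $\mu$ of the derivative at such a zero gives a
multiplier $1+\varepsilon\mu+o(\varepsilon)$. This proves the theorem.

\emph{Proof of Theorem~\ref{pair}.} By Theorem~\ref{shape}(ii), the circle map
of the pair has exactly two fixed points for small $\varepsilon$, both
hyperbolic. The attracting one is the in-phase orbit. The other is a saddle of
the circuit near $\phi=\ell$. Every solution near the torus converges to one
of them.

Since $h$ is bounded and the remaining linear system is stable, all solutions
enter a fixed ball. At $\varepsilon=0$ the dynamics in this ball has a Morse
decomposition into four sets: the origin, the two orbits on which one unit
rests while the other oscillates, and the torus. Morse decompositions persist
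under small perturbations \cite{conley}. That is, for small $\varepsilon$
every solution eventually stays in a prescribed neighborhood of one of the
four sets.

The first three sets are hyperbolic, with at least two unstable directions,
and the flow is $C^1$ near them. Solutions that stay near them lie in local
stable manifolds of measure zero. The same holds for solutions that converge
to the saddle. The time-$t$ maps of Eq.~(\ref{circuit}) are bi-Lipschitz, so
the set of initial conditions that ever reach these manifolds also has measure
zero. All other solutions converge to the in-phase orbit.

\end{document}
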